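# Slice knots with Alexander polynomial 1 and any prescribed unknotting number

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $n\ge1$ we give an explicit smoothly slice knot with Alexander polynomial 1 and unknotting number exactly $n$. The case $n=5$ is the main theorem of Lewark's paper arXiv:2507.15592. The upper bound is visible in a diagram. The lower bound follows from a short chase in the surgery exact triangle and a count of crossings and cusps. No knot Floer homology is computed.

## 1. Introduction

We work in the smooth category. We write $u$ for the unknotting number, $\Delta$ for the Alexander polynomial and $O$ for the unknot. Let $P_n$ be the pattern made by joining $n$ parallel Whitehead patterns, as drawn in Section 4.

**Theorem.** *For every $n\ge1$, the untwisted satellite $A_n=P_n(6_1)$ of the stevedore knot is slice, has $\Delta=1$, and has $u(A_n)=n$.*

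The chirality of $6_1$ is fixed in Section 4.

### Previous results

The proofs listed here, and ours, all use the Alishahi–Eftekhary inequality $u\ge\operatorname{Ord}$, where $\operatorname{Ord}$ is the torsion order of knot Floer homology [AE]. The work lies in showing that $\operatorname{Ord}$ is large.

* Lewark [L, Theorem 1] states that there is a slice knot with $\Delta=1$ and $u=5$. He uses a computer calculation for a Manolescu–Marengon knot, and then modifies that knot by a result of Feller and Lewark. The resulting knot is not exhibited. The argument as written gives $u\ge5$ and no upper bound [L, Lemma 6].
* Hom, Kang and Park [HKP] proved $\operatorname{Ord}(K_{p,q})\ge p$ for cables of a class of knots that includes the Kinoshita–Terasaka knot. Hom, Lidman and Park [HLP] proved it for all nontrivial $K$. Either result gives slice knots with $\Delta=1$ and $u\ge p$, but does not determine $u$. The proofs use bordered Floer homology, its description by immersed curves, and the Hanselman–Watson cabling formula.
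* Chen, Zemke and Zhou [CZZ] extended such lower bounds to L-space patterns, allowing winding number zero. They use their satellite formula for the knot Floer complex, which rests on the link surgery formula.

### What is new

We replace the computer calculation and the satellite formulas for Floer complexes by one inequality, the Lemma in Section 3. It says that if a null-homologous twist raises $\tau$ by $n$, then the *opposite* twist produces a knot with $\operatorname{Ord}\ge n$. In this way $\tau$ bounds the unknotting number of a slice knot. For our examples the bound is sharp, so we obtain the exact value of $u$ for every $n$. I know of no earlier source for this inequality or for these exact values.

Two ideas are borrowed. Studying $\tau$ through a knot in $S^1\times S^2$ appears in [HR] and, for instanton homology, in [LY]. Bounding $\tau$ of a satellite with a Legendrian front is the method of [CFHH, R], and goes back to ideas of Rudolph.

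The proof of the Theorem ends in Section 4. Section 5 treats doubly slice and amphicheiral variants.

## 2. Standard tools

Coefficients are in $\mathbb F=\mathbb Z/2$. A knot $K\subset Y$ with a Seifert surface gives a finite increasing filtration $\mathcal F_s$ of $\widehat{CF}(Y)$ [OS04]. Put $H_s(K)=H_*(\mathcal F_s)$. Inclusions induce maps
$$U\colon H_s(K)\to H_{s+1}(K),\qquad \iota\colon H_s(K)\to\widehat{HF}(Y),\qquad \iota U=\iota .$$
For $Y=S^3$, the $\mathbb F[U]$-module $\bigoplus_s H_s(K)$ is $HFK^-(K)$ up to regrading, and its homogeneous torsion elements are those killed by $\iota$. So the usual definitions read:

* $\tau(K)$ is the least $s$ such that $\iota$ is nonzero on $H_s(K)$. It is a concordance invariant, and $\tau(O)=0$ [OS03b].
* $\operatorname{Ord}(K)$ is the least $k\ge0$ such that $\iota x=0$ implies $U^kx=0$, for all $s$ and all $x\in H_s(K)$.

We use three general facts.

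**(A) The unknotting bound** [AE, Theorem 1.1]. For every knot $K\subset S^3$, we have $u(K)\ge\operatorname{Ord}(K)$.

**(B) The surgery triangle** [OS04, §8; OS05, §4]. Let $c$ be a knot disjoint from a Seifert surface of $K\subset S^3$. For $r\in\mathbb Z$, let $K_r$ be the image of $K$ in the surgered manifold $S^3_r(c)$. The 2-handle cobordisms induce filtered chain maps, and for every $s$ these give an exact triangle
$$H_s(K)\to H_s(K_r)\to H_s(K_{r+1})\to H_s(K).$$
For large $s$ this is the usual exact triangle for $\widehat{HF}$.

(In [OS04] exactness is stated for the associated graded groups. The form above has the same proof. The comparison map of [OS05, §4], from the cone of one map to the third complex, is filtered and is a quasi-isomorphism on associated graded complexes. It is therefore a quasi-isomorphism on each $\mathcal F_s$.)

**(C) Legendrian fronts.** The Thurston–Bennequin number $tb$ of a front is its writhe minus its number of right cusps. Stabilization lowers $tb$ by 1 and preserves the knot type. A Legendrian knot $\Lambda\subset S^3$ satisfies $tb(\Lambda)\le2\tau(\Lambda)-1$ [P].

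Let $P$ be a Legendrian pattern of winding number $w$. The Legendrian satellite of $\Lambda$ with pattern $P$ represents the satellite with framing $tb(\Lambda)$. Its Thurston–Bennequin number is $w^2\,tb(\Lambda)+tb(P)$ [Ng, Remark 2.4; R].

## 3. Opposite twists

**Lemma.** *Let $K\subset S^3$ be a knot, and let $c$ be an unknot in its complement with $\operatorname{lk}(K,c)=0$. Let $K_{\pm1}\subset S^3$ be the image of $K$ under $(\pm1)$-surgery on $c$. Then*
$$\operatorname{Ord}(K_{-1})\ \ge\ \tau(K_1)-\tau(K).$$

*Proof.* Since the linking number is zero, $K$ has a Seifert surface disjoint from $c$. Let $K_0\subset S^1\times S^2$ be the image of $K$ under $0$-surgery. Applying (B) with $r=-1$ and $r=0$ gives an exact sequence and a further map,
$$H_s(K_0)\xrightarrow{\ g\ }H_s(K)\xrightarrow{\ f\ }H_s(K_{-1}),\qquad H_s(K_0)\xrightarrow{\ h\ }H_s(K_1).$$
These maps commute with $U$. Under $\iota$ they correspond to cobordism maps $\hat g,\hat f,\hat h$ on $\widehat{HF}$.

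In both $\widehat{HF}$ triangles the groups have dimensions $1,1,2$. Exactness forces $\hat f=0$ and forces $\hat g$ and $\hat h$ to be onto. Moreover, both $\hat g$ and $\hat h$ are maps
$$\widehat{HF}(S^1\times S^2)=\mathbb F_{(1/2)}\oplus\mathbb F_{(-1/2)}\longrightarrow\mathbb F_{(0)}=\widehat{HF}(S^3)$$
of degree $-\tfrac12$ [OS03a, §3]. Hence $\hat g=\hat h$.

Put $s=\tau(K)$ and $k=\operatorname{Ord}(K_{-1})$, and choose $x\in H_s(K)$ with $\iota x\ne0$. Since $\iota f(x)=\hat f(\iota x)=0$, we have
$$f(U^kx)=U^kf(x)=0.$$
By exactness, $U^kx=g(z)$ for some $z\in H_{s+k}(K_0)$. Then $h(z)\in H_{s+k}(K_1)$ satisfies
$$\iota h(z)=\hat h(\iota z)=\hat g(\iota z)=\iota(U^kx)=\iota x\ne0 .$$
Therefore $\tau(K_1)\le s+k$. ∎

## 4. Proof of the Theorem

### The pattern

Draw $2n$ horizontal circles in the annulus $S^1\times[0,1]$, numbered from top to bottom. For $i=1,\dots,n$, cut strands $2i-1$ and $2i$ and insert a clasp, which turns this pair into a Whitehead curve $W_i$. Orient the $W_i$ successively so that strands $2i$ and $2i+1$ run in the same direction. Then, for each $i<n$, join $W_i$ to $W_{i+1}$ by inserting one crossing between these two strands.

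The result is the front of a Legendrian knot $P_n$ in the solid torus. Here is $P_2$. The left and right edges are identified, and `<` and `>` are cusps. At each crossing `X`, the strand that descends from left to right is in front.

```
1 -->--.   .--------------->--
        \ /
         X
        / \
       <   >
        \ /
         X
        / \
2 --<--'   '-----.   .-----<--
                  \ /
                   X
                  / \
3 --<--.   .-----'   '-----<--
        \ /
         X
        / \
       <   >
        \ /
         X
        / \
4 -->--'   '--------------->--
```

The arrows on the horizontal strands show the orientation. The pattern has four properties.

1. *Its winding number is zero.* This holds for each $W_i$.

2. *$P_n(O)=O$.* Lay the annulus flat in the plane. The $W_i$ lie in disjoint concentric annuli. Each is an unknot, since its diagram has only two crossings. The joining crossings form their connected sum.

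3. *$u(P_n(C))\le n$ for every companion $C$.* Change one crossing in each clasp and pull the two hooks apart. Each $W_i$ now bounds a disc, namely the strip between its two strands. The joining crossings are half-twisted bands that connect these $n$ disjoint discs in a row. So the new curve bounds a disc in the solid torus.

4. *$tb(P_n)=2n-1$.* At every crossing the two strands point in the same horizontal direction, so all $2n+(n-1)$ crossings are positive. There are $n$ right cusps.

### The companions

Let $J_1$ and $J_{-1}$ be the Whitehead doubles of the unknot with framing $-2$, with positive and negative clasp respectively. These are the twist knots $J_1=5_2$ and $J_{-1}=6_1$. The second is the stevedore knot, which is slice.

Undoing the clasp gives an unknot $J$. Let $c$ be a small circle around the tips of the two unclasped hooks. These two strands are oppositely oriented, so $\operatorname{lk}(J,c)=0$. Surgery on $c$ with coefficient $+1$ gives them a left-handed full twist, which creates two positive crossings and yields $J_1$. Surgery with coefficient $-1$ yields $J_{-1}$.

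By (C), applying $P_1$ to a Legendrian unknot with $tb=-2$ gives a Legendrian representative of $J_1$ with $tb=1$. Stabilize it once, to get $tb=0$, and then apply $P_n$. By (C) and properties 1 and 4, this gives a Legendrian representative of the untwisted satellite $P_n(J_1)$ with $tb=2n-1$. Hence
$$\tau(P_n(J_1))\ge n. \tag{$*$}$$

### Conclusion

Let $A_n=P_n(J_{-1})$. Since $J_{-1}$ is concordant to $O$, the knot $A_n$ is concordant to $P_n(O)=O$. So $A_n$ is slice. By properties 1 and 2, the classical satellite formula for $\Delta$ gives
$$\Delta_{A_n}(t)=\Delta_{P_n(O)}(t)\,\Delta_{J_{-1}}(t^0)=1 .$$

Now form $K=P_n(J)$ in a thin neighbourhood of $J$, disjoint from $c$. Then $K$ is an unknot and $\operatorname{lk}(K,c)=0$. Because $\operatorname{lk}(J,c)=0$, surgery on $c$ preserves the Seifert framing of $J$. Thus $K_{\pm1}=P_n(J_{\pm1})$. Using property 3, (A), the Lemma and $(*)$, in that order, we obtain
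$$n\ \ge\ u(A_n)\ \ge\ \operatorname{Ord}(A_n)\ \ge\ \tau(P_n(J_1))-\tau(O)\ \ge\ n .$$
So $u(A_n)=\operatorname{Ord}(A_n)=n$. ∎

Taking $n=5$ proves [L, Theorem 1], including the equality.

## 5. Doubly slice and amphicheiral variants

The knot in [L] is also doubly slice and amphicheiral, although these properties are not part of Theorem 1 there. Write $-K$ for the reversed mirror image of $K$. The knot $K\#-K$ is amphicheiral, and it is doubly slice by [Z].

**Corollary.** *Let $n\ge1$.*

*(a) The knot $P_n(J_{-1}\#-J_{-1})$ is doubly slice, has $\Delta=1$, and has $u=n$.*

*(b) The knot $A_n\#-A_n$ is doubly slice and amphicheiral, has $\Delta=1$, and has $n\le u\le2n$.*

*Proof.* (a) Repeat the last step of Section 4 with $J\#-J_{-1}$ in place of $J$, tying in the new summand away from the disc bounded by $c$. Now $K=P_n(-J_{-1})$ is slice, and $K_1$ is concordant to $P_n(J_1)$. So again $\tau(K_1)-\tau(K)\ge n$. As before, $K_{-1}=P_n(J_{-1}\#-J_{-1})$ has $u=n$ and $\Delta=1$.

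For double sliceness we use a standard argument. Choose an unknotted 2-sphere in $S^4$ that meets the equator in $J_{-1}\#-J_{-1}$. Remove two small balls centred on the sphere, one on each side of the equator. The remaining pair is diffeomorphic to $(S^3,O)\times I$.

Apply $P_n$ along the annulus. The new annulus meets the equator in $K_{-1}$, and the new pair is diffeomorphic to $(S^3,P_n(O))\times I=(S^3,O)\times I$. Capping it with trivial discs in the two balls gives an unknotted sphere with cross-section $K_{-1}$.

(b) The Alexander polynomial is multiplicative under connected sum, and $u$ is subadditive. The torsion order of a connected sum is the maximum of the torsion orders of the summands [AE, JMZ]. So (A) gives $u\ge n$. ∎

For $n=5$, part (b) gives every property that the argument in [L] establishes for its knot. I do not prove that an *amphicheiral* example has unknotting number exactly 5. That combination is stated in the abstract of [L], but the proof there also gives only $u\ge5$.
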